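\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large\bf Unitarization without Causalization of Non-local quantum field theories: a no-go theorem for Classicalization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine whether classicalization, or any other high-energy mechanism, can restore unitarity and causality in non-local $\phi^4$ theories with entire form factors. Unitarity can be restored: we construct crossing-symmetric amplitudes that reproduce the one-loop result and obey the unitarity inequality at all energies and spins. Causality cannot be restored with it. We also prove that, at weak coupling, local $\phi^4$ theory minimizes the $s^2$ coefficient among all unitary and causal amplitudes, as numerical bootstrap studies had indicated. Every model of Kleppe--Woodard type lies strictly below this minimum.
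\end{abstract}

\section{Introduction}

Classicalization is the proposal that a theory protects itself at high energy by producing large classical objects \cite{Dvali}. Non-local field theories are a natural place to try it. In the model of Eliezer, Woodard, Moffat, Kleppe, Evens and Joglekar (EWMKEJ) \cite{KW,JJ}, loops are finite, but they violate causality and grow exponentially above the non-locality scale $\Lambda$. Addazi \cite{Addazi} argued that classicalons cut off this growth and thereby restore unitarity and causality. His argument uses an ansatz for the propagator around a classicalon and ends with a finite bound on the one-loop series. It does not test the partial waves or the analyticity of the resulting amplitude.

In this paper we decide both questions for $\phi\phi\to\phi\phi$, with no assumption about the mechanism. The claim about unitarity can be realized, while the claim about causality fails. More precisely:

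i) At weak coupling, the $s^2$ coefficient of a unitary and causal amplitude is at least that of local one-loop $\phi^4$ theory, and this bound is sharp (Theorem 1). The EWMKEJ model violates it for every form factor and every $\Lambda$.

ii) An amplitude that differs from the local one-loop result by an entire function $h$ in each channel can always be unitarized. It can be made causal as well if and only if $h$ is a convex polynomial of degree at most two (Theorem 2). This excludes infinite-derivative $\phi^4$ theories too.

iii) At finite coupling, we give an explicit lower bound on the change that causality requires at physical energies below $\Lambda$ (Theorem 3).

The closest earlier results are dispersive positivity bounds \cite{Adams}, their improvement by subtracting low-energy cuts \cite{Improved}, and their extensions to non-local completions \cite{Tokuda,BST}.\footnote{Keltner and Tolley \cite{KT} related classicalization to non-localizability. Carone \cite{Carone} studied unitarity and acausality in a non-local model at large $N$. Wagner \cite{Wagner} obtained triviality bounds for non-local $\phi^4$ theory.} Theorem 1 uses non-linear unitarity to subtract the elastic cut up to \emph{infinite} energy, without assuming that perturbation theory holds there. That $\phi^4$ theory lies along the bootstrap bound was seen numerically by Chen, Fitzpatrick and Karateev \cite{CFK}; see also \cite{EGG}. We know of no earlier proof. Constructions of unitary analytic amplitudes go back to Atkinson and Kupsch \cite{AK}. The recent ones in \cite{TZ,CC} have an attractive quartic coupling, and \cite{TZ} observed that the repulsive sign needs an essential double discontinuity. Ours is repulsive and in closed form.

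\section{EWMKEJ's model: non-local scalar field theory}

The interaction is $\lambda\phi^4/4!$. We set the mass $m>0$ to one unless it is displayed, and write
\[
g=\frac{\lambda}{32\pi},\qquad k=\sqrt{s-4},\qquad \beta=\frac{k}{\sqrt s},\qquad s+t+u=4 .
\]
The scattering amplitude is $32\pi M$, so that $M=-g$ at tree level.

\subsection{Non-local Feynman rules}

The free Euclidean propagator $D$ is split into a smeared part and an auxiliary (shadow) part:
\begin{equation}
\hat D_{\rm sm}=\frac{F(p^2+m^2)}{p^2+m^2},\qquad
\hat D_{\rm sh}=\frac{1-F(p^2+m^2)}{p^2+m^2}.
\end{equation}
The EWMKEJ choice is $F(z)=e^{-z/\Lambda^2}$. We allow any real entire $F$ with $F(0)=1$ that is $O(|z|^{-2})$ at infinity in every region $(\im z)^2\le C\re z$. This includes $e^{-P(z)}$ for any real polynomial $P$ with $P(0)=0$ and positive leading coefficient.

In the EWMKEJ model the vertices are local and each internal line may be of either type, but closed shadow loops are omitted \cite{KW,JJ}. The measure factor is taken to be trivial, since there is no continuous internal symmetry to preserve. In \emph{infinite-derivative} models \cite{IDT,Wagner} only smeared lines occur. In both cases loops are computed at Euclidean momenta and then continued.

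\subsection{Unitarity and causality: definitions}

In the physical region, expand
\begin{equation}\label{pw}
M(s+i0,t)=\sum_{l\ {\rm even}}(2l+1)f_l(s)P_l(z),\qquad z=1+\frac{2t}{k^2},
\end{equation}
and let $A(s,t)$ be the same series with $f_l$ replaced by $\im f_l$. We call $M$ \emph{admissible} if it has the following three properties.

\medskip
\noindent\textbf{(U) Unitarity.} For all even $l$ and almost all $s>4$,
\[
\im f_l\ge\beta|f_l|^2,\qquad\text{that is,}\qquad |1+2i\beta f_l|\le1 .
\]

\noindent\textbf{(C) Causality.} The integral $\int_4^\infty A(s,\frac43)s^{-3}ds$ is finite, and for $-1\le t\le\frac43$
\begin{equation}\label{dr}
M(s,t)=a(t)+\frac1\pi\int_4^\infty ds'\,A(s',t)\,\frac{2\nu^2}{\nu'(\nu'^2-\nu^2)},
\qquad \nu=s-2+\frac t2 .
\end{equation}
Here $a(t)$ is real and $\nu'=s'-2+t/2$. At physical points the boundary value of (\ref{dr}) equals (\ref{pw}), as a distribution in $s$.

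\medskip
\noindent\textbf{(X) Crossing.} $M(s,t)=M(t,s)$ for $s,t\in[-1,\frac43]$ with $u<4$.

\medskip
These properties are necessary for the lightest scalar of a unitary microcausal field theory with no poles below threshold. Martin established fixed-$t$ dispersion relations for $-28<t<4$, and Jin and Martin showed that two subtractions suffice \cite{Martin}. We do not assume Mandelstam analyticity.

Since $|P_l(z)|\le P_l(z_0)$ for $|z|\le z_0$ and $z_0\ge1$, we have
\begin{equation}\label{dom}
|A(s,t)|\le A(s,\tfrac43)\qquad(-1\le t\le\tfrac43).
\end{equation}
The low-energy coefficients are defined by $M(s,\frac43)=a(\frac43)+2\sum_{j\ge1}c_{2j}(s-\frac43)^{2j}$. For admissible $M$,
\begin{equation}\label{c2j}
c_{2j}=\frac1\pi\int_4^\infty\frac{A(s,\frac43)\,ds}{(s-\frac43)^{2j+1}} .
\end{equation}

\section{Acausal terms in Scatterings and Classicalization}

\subsection{One-loop diagrams in $\phi\phi\to\phi\phi$ scatterings}

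The local bubble is
\[
b(s)=\frac s\pi\int_4^\infty\frac{\beta(s')\,ds'}{s'(s'-s)} .
\]
For a real entire function $h$, put
\begin{equation}\label{Mh}
M_h=-g+g^2\sum_{X=s,t,u}\big[b(X)+h(X)\big].
\end{equation}
The constant and linear terms of $h$ only fix the renormalization scheme.

\begin{lemma}
In both classes of models the one-loop amplitude is $M_h$, with $h$ entire and not a polynomial. In the EWMKEJ model, $h^{(n)}(s)<0$ for all $n\ge1$ and $s\ge0$, whatever the form factor. For $F=e^{-z/\Lambda^2}$,
\begin{equation}\label{hexp}
h(s)=h(0)-\frac1\pi\sum_{n\ge1}\theta_n\alpha_n\Big(\frac s{\Lambda^2}\Big)^n,\qquad
\alpha_n=\frac1{2^n\,n\,(n+1)!},
\end{equation}
where $e^{-2m^2/\Lambda^2}\le\theta_n\le1$.
\end{lemma}

\begin{proof}
The tadpole only shifts the mass, and field renormalization enters $M$ at order $g^3$. Each channel therefore contributes $16\pi g^2\int d^4x\,e^{iqx}(D^2+V)$, with $q^2=-s$, where
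\[
V=-D_{\rm sh}^2\quad\text{(EWMKEJ)},\qquad
V=D_{\rm sh}^2-2DD_{\rm sh}\quad\text{(infinite-derivative)}.
\]
Subtract the value at $q=0$ and average over the directions of $x$. The term $D^2$ gives $b(s)$, and $V$ gives
\begin{equation}\label{hV}
h(s)-h(0)=16\pi\sum_{n\ge1}\frac{s^n}{4^n\,n!\,(n+1)!}\int d^4x\,|x|^{2n}V(x).
\end{equation}
The function $\hat D_{\rm sh}$ is entire in $p$, and its gradient at $p+i\xi$ is $O(|p|^{-3})$, locally uniformly in $\xi\in\mathbb R^4$. By a contour shift and Plancherel's theorem, $|x|e^{c|x|}D_{\rm sh}\in L^2$ for every $c$. Also $|x|D\in L^2$. Hence (\ref{hV}) is entire. For $V=-D_{\rm sh}^2$ all its coefficients are negative.

The function $D^2+V$ equals $D_{\rm sm}^2+2D_{\rm sm}D_{\rm sh}$ or $D_{\rm sm}^2$, and is integrable in both cases. So $b+h$ is bounded as $s\to-\infty$, which gives $h(s)=\pi^{-1}\ln(-s)+O(1)$. No polynomial behaves in this way.

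For the exponential form factor,
\[
D_{\rm sh}(x)=\int_0^{1/\Lambda^2}\frac{d\tau}{(4\pi\tau)^2}\,e^{-m^2\tau-x^2/4\tau}.
\]
This is $e^{-\Lambda^2x^2/4}/(4\pi^2x^2)$ times a factor between $e^{-m^2/\Lambda^2}$ and $1$. Inserting it in (\ref{hV}) gives (\ref{hexp}).
\end{proof}

The positive series in \cite{JJ,Addazi} is the graph with one shadow line. The graph with two smeared lines has an entire part too, and the sum of the two has the negative sign shown in (\ref{hexp}).

\subsection{The local theory as a lower bound}

The coefficients of (\ref{Mh}) are
\begin{equation}\label{cMh}
c_{2j}(M_h)=g^2\Big[K_j+\frac{h^{(2j)}(\frac43)}{(2j)!}\Big],\qquad
K_j=\frac1\pi\int_4^\infty\frac{\beta\,ds}{(s-\frac43)^{2j+1}} .
\end{equation}
In particular $K_1=\frac9{256\pi}\big(14-15\sqrt2\arctan\frac1{\sqrt2}\big)$ \cite{EGG}.

\begin{theorem}
Let $M_n$ be admissible amplitudes with $M_n(\frac43,\frac43)=-g_n(1+o(1))$, where $0\ne g_n\to0$. Then
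\[
\liminf_{n\to\infty}\frac{c_2(M_n)}{g_n^2}\ge K_1 .
\]
If $c_2(M_n)=O(g_n^2)$, then $\liminf c_{2j}(M_n)/g_n^2\ge K_j$ for every $j\ge1$. For $g_n>0$, there is an admissible sequence that attains all these bounds.
\end{theorem}

\begin{proof}
By passing to a subsequence we may assume that $c_2=O(g_n^2)$ and that the lower limit in question is a limit. We show that the S-wave cannot be switched off at any finite energy.

\emph{The subtraction function.} Let $-1\le t\le\frac43$. By (\ref{dr})--(\ref{c2j}),
\[
M_n(t,\tfrac43)=M_n(\tfrac43,\tfrac43)+O(c_2),\qquad
M_n(\tfrac43,t)=a_n(t)+O(c_2),
\]
because $|\nu|/\nu'\le7/8$ in both integrals. The left-hand sides are equal by (X). Thus $a_n(t)/g_n\to-1$.

\emph{Small physical angles.} Fix $I=[s_1,s_2]\subset(4,\infty)$ and $\delta=\min(1,s_1-4)$. Let $\psi$ be smooth and supported in $I$, and let $t\in[-\delta,0]$. Integrating the kernel of (\ref{dr}) at $s+i0$ against $\psi(s)$ gives a function bounded by $C_\psi s'^{-3}$. By (\ref{dom}) the dispersive term is then $O(c_2)$, so
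\begin{equation}\label{weak}
\int ds\,\psi(s)\sum_l(2l+1)\frac{f_l^{(n)}(s)}{g_n}P_l(z)\ \longrightarrow\ -\int ds\,\psi(s).
\end{equation}

\emph{All angles.} On $I$ we have $z\ge z_1>1$ at $t=\frac43$. Laplace's integral for $P_l$ gives $P_l(z_1)\ge c\,r^{2l}$ for some $c>0$ and $r>1$. Hence (U) and (\ref{c2j}) imply
\[
\sum_l(2l+1)\,r^{2l}\int_I ds\,\big|f_l^{(n)}/g_n\big|^2\le C .
\]
Choose a subsequence that converges weakly in the Hilbert space defined by this norm, with limit $(F_l)$. The left side of (\ref{weak}) is a bounded linear functional on that space, since $|P_l(z)|\le1$ there. For almost every $s\in I$ we therefore have
\[
\sum_l(2l+1)F_l(s)P_l(z)=-1
\]
at all rational $t\in[-\delta,0]$. For almost every $s$ we also have $F_l(s)=O(r^{-l})$, so this series is analytic in a neighbourhood of $-1\le z\le1$. It must equal $-1$ identically, and so $F_0=-1$.

Finally, $A(s,\frac43)\ge\im f_0\ge\beta|f_0|^2$. Weak lower semicontinuity of the $L^2$ norm gives
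\[
\liminf\frac{c_{2j}(M_n)}{g_n^2}\ge\frac1\pi\int_I\frac{\beta\,ds}{(s-\frac43)^{2j+1}} .
\]
Now let $I$ increase to $(4,\infty)$. The bounds are attained by the amplitude (\ref{ansatz}) below with $\eta=0$.
\end{proof}

By Lemma 1 and (\ref{cMh}), the EWMKEJ model violates every one of these bounds. For the exponential form factor,
\begin{equation}\label{gap}
\frac{c_2(M_h)}{g^2}\le K_1-\frac{e^{-2m^2/\Lambda^2}}{48\pi}\,\frac{m^4}{\Lambda^4}.
\end{equation}
A causal theory thus cannot match even the two numbers $M(\frac43,\frac43)$ and $c_2$ at leading order. The least possible change in $c_2$ is the removal of the whole non-local contribution.

\subsection{Unitarization}

Let $g>0$ be small, and put $\eps=g^{4/3}$ and $X_\eps=4-\eps^{-2}$. Define
\begin{gather*}
p(X)=-\tfrac13-\eps\sqrt{4-X},\qquad q(X)=\frac1{1+\eps\sqrt{4-X}},\\
b_\eps(X)=b(X_\eps)+\frac{b(X)-b(X_\eps)}{1+\eps^2(X-4)} .
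\end{gather*}
Up to a constant, $b_\eps$ is the Cauchy transform of $\beta/(1+\eps^2k^2)$. It is $O(\ln\frac1\eps)$ uniformly for $X\le0$ and on the cut. With $(X_1,X_2,X_3)=(s,t,u)$, consider
\begin{equation}\label{ansatz}
M=\frac g2\sum_{i\ne j}p(X_i)\,q(X_j)+g^2\sum_i\big[b_\eps(X_i)+\eta(X_i)\big].
\end{equation}
We allow two types of $\eta$:

(I) a real constant plus $\frac1\pi\int\sigma(X')\,dX'/(X'-X)$, where $\sigma\ge0$ is smooth with compact support in $(4,\infty)$;

(II) a real polynomial times $e^{-X^2}$.

\noindent The amplitude (\ref{ansatz}) is crossing symmetric and analytic for $s,t,u\notin[4,\infty)$. On bounded sets, including the edges of the cuts, it equals (\ref{Mh}) with $h$ replaced by $\eta$, up to an error $O(g^{7/3})$ that does not depend on $\eta$.

\begin{proposition}
For each such $\eta$ there is $g_0>0$ such that (\ref{ansatz}) obeys (U) at all energies and spins for $0<g<g_0$. For type (I) it is then admissible.
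\end{proposition}

\begin{proof}
Constants below may depend on $\eta$, but not on $g$, $s$ or $l$. Put
\[
y=\eps k,\qquad Y=\frac y{1+y},\qquad\text{so that}\quad Y\ge\eps\beta .
\]
On the cut, $p(s)=-\frac13+iy$ and $q(s)=1/(1-iy)$. Write $[G]_l=\frac12\int_{-1}^1G\,P_l\,dz$ for a function $G$ of $t$, and $\Psi=b_\eps+\eta$. For even $l$,
\begin{align}
f_l&=g\big\{p(s)[q]_l+q(s)[p]_l+[p(t)q(u)]_l\big\}+g^2\big\{\delta_{l0}\Psi(s)+2[\Psi]_l\big\},\label{fl}\\
\im f_l&=gy\Big\{[q]_l+\frac{[p]_l}{1+y^2}\Big\}+g^2\delta_{l0}\im\Psi(s).\label{imfl}
\end{align}
We will use two elementary estimates. Write $t=-k^2x$, with $x$ uniform on $[0,1]$. Then $k\sqrt x\le\sqrt{4-t}\le2+k\sqrt x$. Using $1+y\sqrt x\ge(1+y)\sqrt x$ and Jensen's inequality, we get
\begin{equation}\label{avg}
\frac1{1+d}\le[q]_0\le\frac2{1+y},\qquad [p]_0\ge-\tfrac13-d,\qquad d=2\eps+\tfrac23y .
\end{equation}

\emph{Waves with $l\ge2$.} By the Froissart--Gribov formula, a function with discontinuity $\rho(t)$ and growth $O(|t|^{1/2})$ has the projection
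\[
\langle\rho\rangle_l=\frac2{\pi k^2}\int_4^\infty dt\,\rho(t)\,Q_l\Big(1+\frac{2t}{k^2}\Big),\qquad Q_l>0 .
\]
With $y_t=\eps\sqrt{t-4}$, the discontinuities of $p$ and $q$ are $y_t$ and $y_t/(1+y_t^2)$. Define
\[
\omega(t)=\frac{y_t}{1+y}+\frac{(1+y)\,y_t}{1+y_t^2},\qquad
\Omega_l=\langle\omega\rangle_l=\frac{[p]_l}{1+y}+(1+y)[q]_l .
\]
Equation (\ref{imfl}) gives
\begin{equation}\label{low}
\im f_l\ge gY\Omega_l .
\end{equation}
Constants do not contribute to $[\,\cdot\,]_l$. In the physical region, $|p(t)-p(4-s)|\le y$ and $|q(t)-q(4-s)|\le Yq(t)$. Together with (\ref{avg}), this gives $\Omega_l\le3Y$.

The first two terms in the first bracket of (\ref{fl}) add up to at most $\sqrt2\,\Omega_l$ in modulus. The third is $\langle\rho\rangle_l$, with
\[
\rho(t)=y_t\,q(u)+p(u)\,\frac{y_t}{1+y_t^2},\qquad u=4-s-t .
\]
Here $0<q(u)\le1/(1+y)$ and $|p(u)|\le1+y+y_t$. The arithmetic-geometric mean inequality gives $\omega\ge2y_t^2/(1+y_t^2)$, so $|\rho|\le\frac32\omega$. The whole bracket is therefore at most $3\Omega_l$ in modulus.

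Next, $|[\eta]_l|\le C\langle1_J\rangle_l$ for some compact interval $J\subset(4,\infty)$. This is clear for type (I). For type (II), Cauchy's formula gives
\[
[\eta]_l=\frac1{i\pi k^2}\int_\Gamma dt\,\eta(t)\,Q_l\Big(1+\frac{2t}{k^2}\Big),
\]
where $\Gamma$ is the parabola $t=(3+iv)^2$, $v\in\mathbb R$. The function $\eta$ decays rapidly on and inside $\Gamma$. On $\Gamma$ we have $|t|+|t+k^2|\ge18+k^2$, so $z$ lies on or outside the ellipse with foci $\pm1$ through $z_9=1+18/k^2$. The expansion of $Q_l$ in inverse powers of $z+\sqrt{z^2-1}$ has positive coefficients, so $|Q_l(z)|\le Q_l(z_9)$. Since $Q_l$ decreases on $(1,\infty)$, we may take $J=[5,9]$.

It follows that $|[\Psi]_l|\le C\langle\rho_0\rangle_l$, where $\rho_0=\beta(t)/(1+y_t^2)+1_J$. This density obeys both $\rho_0\le2$ and $\rho_0\le C\omega/\eps$. Since $\int_1^\infty Q_l\,dz=1/[l(l+1)]$, multiplying the two resulting bounds gives $|[\Psi]_l|^2\le C\Omega_l/\eps$. Hence
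\[
\beta|f_l|^2\le18g^2\Omega_l^2+\frac{C\beta g^4}{\eps}\Omega_l
\le gY\Omega_l\Big(54g+\frac{Cg^3}{\eps^2}\Big).
\]
Now $g^3/\eps^2=g^{1/3}$, so (\ref{low}) gives (U) for small $g$.

\emph{The S-wave.} The first bracket of (\ref{fl}) equals $-1+O(Y+\eps)$. For $y\le1$ this follows by expanding $p$ and $q$. For $y\ge1$ the bracket is bounded, by (\ref{avg}), and $Y\ge\frac12$. The second bracket is $O(\ln\frac1\eps)$. Using $\beta\le Y/\eps$, we find
\[
\beta|f_0|^2\le g^2\beta+Cg^2Y\Big(1+\frac g\eps\ln\frac1\eps\Big).
\]
On the other hand, (\ref{avg}) gives
\[
[q]_0+\frac{[p]_0}{1+y^2}\ge\frac{1+y^2-(1+d)(\frac13+d)}{(1+d)(1+y^2)} .
\]
The numerator is $\frac23-\frac89y+\frac59y^2+O(\eps(1+y))$, and the displayed quadratic exceeds $(1+y^2)/10$. For small $\eps$ the fraction is thus at least $1/[40(1+y)]$. Also $\im\Psi(s)\ge\beta/(1+y^2)\ge\beta-2Y$. Therefore
\[
\im f_0-\beta|f_0|^2\ge gY\Big(\frac1{40}-Cg-Cg^{2/3}\ln\frac1\eps\Big)>0 .
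\]

For type (I), $M=O(|s|^{1/2})$ at fixed $t$ throughout the cut plane, so Cauchy's theorem gives (\ref{dr}). The Legendre series of the discontinuity converges inside the ellipse through $t=4$. This proves (C).
\end{proof}

\subsection{Causalization}

\begin{theorem}
Let $h$ be a real entire function, and let $g\downarrow0$.

(a) There are crossing-symmetric amplitudes $M^{(g)}$, analytic for $s,t,u\notin[4,\infty)$ and obeying (U), such that $M^{(g)}=M_h+o(g^2)$ uniformly on bounded sets.

(b) There are admissible amplitudes with $M^{(g)}=M_h+o(g^2)$ pointwise on the square $1\le s,t\le\frac43$ if and only if $h$ is a polynomial of degree at most two with $h''\ge0$.

In particular, every model of Section 2 can be unitarized, and none can be made both unitary and causal.
\end{theorem}

\begin{proof}
(a) Let $\eta_n$ be $e^{-X^2}$ times the $n$th Taylor polynomial of $h(X)e^{X^2}$. Then $\eta_n\to h$ locally uniformly. Use (\ref{ansatz}) with $\eta=\eta_{n(g)}$, where $n(g)\to\infty$ so slowly that the Proposition applies.

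(b) Suppose first that $h$ is quadratic with $h''=2\alpha\ge0$. Take $\sigma_n$ supported in $[n,n+1]$, with $\int\sigma_nX^{-3}dX=\pi\alpha$. Its Cauchy transform, minus a linear function, tends to $\alpha X^2$. Linear functions contribute only constants to the sum over channels. So the argument of (a) applies with type (I) functions.

For the converse, fix $t\in[1,\frac43]$ and put $w=\nu^2$ and $\tau=\nu'^{-2}$. Then (\ref{dr}) becomes
\[
\frac{M^{(g)}+g}{g^2}={\rm const}+w\int\frac{d\mu_g(\tau)}{1-w\tau},\qquad
d\mu_g=\frac{2A(s',t)\,ds'}{\pi g^2\nu'^3}\ge0 .
\]
The measures $\mu_g$ are supported in $[0,\frac4{25}]$. Convergence at two values of $w$ bounds their total masses and the constants. Any weak limit $\mu$ therefore represents $\sum_X(b+h)(X)$ in the same form, first on an interval and then by analytic continuation.

The function $b(s)+b(u)$ has such a representation too, with an absolutely continuous measure $\mu_b$. Since $h$ is entire, Stieltjes inversion gives $\mu=\mu_b$ on $\tau>0$. Thus $\mu=\mu_b+r(t)\delta_0$ with $r(t)\ge0$, and
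\[
h(c+\nu)+h(c-\nu)={\rm const}+r(t)\,\nu^2,\qquad c=2-t/2 .
\]
It follows that $h''(c)=r(t)$ and $h''''(c)=0$ for $c\in[\frac43,\frac32]$. So $h$ has degree at most three, and $r$ is affine in $t$.

To exclude a cubic term we use a Cauchy--Schwarz argument of the kind used in \cite{Null}. Set
\[
r_{g,R}(t)=\frac2{\pi g^2}\int_R^\infty A(s,t)\,\frac{ds}{s^3}.
\]
These are power series in $t$ with non-negative coefficients. They are uniformly bounded at $t=\frac43$, and hence on the disc $|t|<\frac43$. Even Legendre polynomials obey $P_l'(1)^2\le3P_l(1)P_l''(1)$, so
\[
r_{g,R}'(0)^2\le3\,r_{g,R}(0)\,r_{g,R}''(0).
\]
Let $g\to0$ along a subsequence, and then $R\to\infty$. On $[1,\frac43)$ the limit is the mass $r(t)$ of the atom. By the theorems of Montel and Vitali, the convergence extends to the disc, and the inequality holds for $r$. Since $r''=0$, we obtain $r'=0$, that is, $h'''=0$.

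The last assertion of the theorem follows from Lemma 1.
\end{proof}

\subsection{A bound at finite coupling}

The previous results concern the limit $g\to0$. The next one holds at every $g$ and involves only physical forward scattering.

\begin{theorem}
Let $h$ be given by (\ref{hexp}), with $m\le\Lambda/10$ and $2m<E\le\Lambda$. Put
\[
N=\frac{8\Lambda^2}{E\sqrt{E^2-4m^2}} .
\]
Every amplitude that obeys (\ref{dr}) at $t=0$ with $A(s,0)\ge0$ satisfies
\begin{equation}\label{finite}
\operatorname*{ess\,sup}_{4m^2<s<E^2}\big|M(s+i0,0)-M_h(s+i0,0)\big|\ge3g^2N^2e^{-2\pi N}.
\end{equation}
\end{theorem}

\begin{proof}
Set $\Lambda=1$ and assume that the left side is finite. Put $\Delta=E^2(E^2-4m^2)$, so that $N\ge8$ and $N^2\Delta=64$. The variable $v=(\nu^2-4m^4)/\Delta$ maps the energy range onto $(0,1)$. Define
\[
\chi(v)=\sin^4\!\big(N\operatorname{artanh}v^{-1/2}\big)=\sum_{j\ge2}\chi_jv^{-j},\qquad
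L[G]=\frac1\pi\im\int_0^1dv\,(G\chi)(v+i0).
\]
The function $\chi$ is analytic off $[0,1]$, real on the rest of the real axis, and non-negative for $v>1$. It obeys $|\chi|\le\cosh^4(\pi N/2)\le e^{2\pi N}/12$. Its Cauchy representation gives
\[
L[1]=0,\qquad L[v^j]=-\chi_{j+1},\qquad L\Big[\frac1{v'-v}\Big]=-\chi(v')\quad(v'>1).
\]

Split the dispersion integral for $M$ at $v'=1$. The lower part has a bounded density. Its product with $\chi$ lies in the Hardy space $H^1$ of the upper half-plane and is real outside $[0,1]$, so $L$ annihilates it. The upper part is then integrable on $(0,1)$ and has a subtracted kernel of one sign, so Fubini's theorem applies. We obtain
\begin{equation}\label{Lneg}
L[M]=-\frac1\pi\int_1^\infty dv\,\chi\,A\le0 .
\end{equation}
The same formula holds for $b(s)+b(u)$, with $A$ replaced by $\beta\le1$. Substitute $v=\coth^2\zeta$ and use $\cosh\zeta\le(\sinh\zeta/\zeta)^3$:
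\[
\int_1^\infty\chi\,dv\le2\int_0^\infty\frac{\sin^4N\zeta}{\zeta^3}\,d\zeta=2N^2\ln2 .
\]

Now write $h(s)+h(u)={\rm const}-\pi^{-1}\sum_{j\ge1}H_j(\Delta v)^j$. We obtain the $H_j$ from (\ref{hexp}) by moving the expansion point first to $s=2m^2$ and then to $\nu^2=4m^4$. All terms have the same sign. Since $\alpha_{n+1}\le\alpha_n/(2n+4)$, the two moves increase the coefficients by factors of at most $e^{m^2}$ and $e^{m^4}$. Hence
\[
H_1\ge\frac{0.98}{24},\qquad 0<H_j\le2.04\,\alpha_{2j}.
\]
Direct expansion gives $\chi_2=N^4$ and $\chi_3=\frac43N^4-\frac23N^6$. On the circle $|v|=N^2/4$ we have $|\chi|\le\sinh^4(8\operatorname{artanh}\frac14)<208$, so $|\chi_j|\le208(N/2)^{2j}$. Finally, $\sum_{j\ge3}2\alpha_{2j}16^j<0.0045$. Collecting these estimates,
\begin{align*}
\frac{\pi L[M_h]}{g^2N^2}
&\ge\frac1{N^2}\sum_{j\ge1}H_j\Delta^j\chi_{j+1}-2\ln2\\
&\ge0.98\cdot\frac{64}{24}-1.02\cdot\frac23\cdot\frac{4096}{3840}-1.02\cdot52\cdot0.0045-2\ln2>\frac14 .
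\end{align*}
By (\ref{Lneg}), $L[M_h-M]>g^2N^2/(4\pi)$. The bound on $|\chi|$ now gives (\ref{finite}).
\end{proof}

\subsection{Further comments and implications}

1) The cutoff proposed in \cite{Addazi} acts above a momentum $p_*$ and leaves the one-loop amplitude below $p_*$ in place. Theorem 2(a) shows that the growth above $\Lambda$ can indeed be removed in this way. Theorem 2(b) shows that causality is not recovered, because the obstruction is already present at low energy.

2) Suppose that a causal amplitude agrees with $M_h$ up to the energy $E$ within an error $Kg^3$, where $Kg<1$. Under the hypotheses of Theorem 3,
\[
E\sqrt{E^2-4m^2}\le\frac{16\pi\Lambda^2}{\ln(1/Kg)} .
\]
At sufficiently weak coupling, the agreement must therefore end well below $\Lambda$. The constant $16\pi$ is not optimized.

3) The usual positivity bound on $c_2$ does not detect the problem when $m\ll\Lambda$, since then $c_2(M_h)>0$. Subtracting the elastic cut up to an energy $E$ with $m\ll E\le\Lambda$ leaves approximately $\frac{g^2}{2\pi}\big(E^{-4}-\frac1{24}\Lambda^{-4}\big)$ in units $m=1$, which is still positive. The violation (\ref{gap}) is exposed by Theorem 1.

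4) A non-localizable completion \cite{KT,BST} may escape the no-go theorem by giving up (C). The amplitudes of Theorem 2(a) do so: they grow at most like $\sqrt s$ in the physical region, but like a Gaussian in imaginary directions.

5) Unitarity here means the inequality (U), as in the numerical bootstrap \cite{CFK,EGG}. We do not construct multi-particle amplitudes or classicalon solutions, and (\ref{ansatz}) is not exactly elastic below $s=16$. Requiring more would only shrink the admissible class, so the lower bounds and the no-go statements would be unaffected. Theorem 1 gives no rate of convergence. Gauge theories and gravity are not covered.

\section{Conclusion and remarks}

We have separated the two tasks assigned to classicalization in non-local field theory. The one-loop amplitude of a non-local $\phi^4$ model always has a crossing-symmetric completion that respects the unitarity inequality at all energies and spins. It never has one that is also causal. In the EWMKEJ model the reason is a sign: omitting the shadow loop lowers the $s^2$ coefficient below its local value, which is the smallest that unitarity and causality allow at weak coupling. Any mechanism that restores causality must cancel this non-local contribution in full.

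\end{document}
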